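\documentclass[final,12pt]{elsarticle}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eqdef}{\triangleq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\loc}{\mathsf{locate}}
\newcommand{\pre}{\mathsf{prefix}}
\newcommand{\mx}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\sloppy

\begin{frontmatter}
\title{A Quasi-Linear Jump Rule for the \\ Prefer-Max De Bruijn Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

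\begin{abstract}
For every order $n$ and alphabet size $k$, the result of any number of applications of the shift rule of the prefer-max De Bruijn sequence is computed in time quasi-linear in $n\log k$. So are the position of a given word and the word at a given position, for which the best earlier bounds were quadratic and cubic in $n$, respectively. Conversely, integer multiplication reduces in linear time to iterating the shift rule.
\end{abstract}

\begin{keyword}
De Bruijn sequence \sep prefer-max sequence \sep shift rule \sep ranking \sep unranking
\MSC[2020] 94A55 \sep 68R15 \sep 68W40
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $[k]\eqdef\{0,1,\dots,k-1\}$. A cyclic sequence of length $k^n$ over $[k]$ is a De Bruijn sequence of order $n$ if each word of $[k]^n$ appears exactly once among its \emph{windows}, that is, its subwords of length $n$. The lexicographically largest of these is the prefer-max sequence, first obtained by a greedy procedure~\cite{Mar34,For57}. Its complement, the prefer-min sequence, is the lexicographically smallest. Fredricksen, Kessler, and Maiorana~\cite{FreKes77,FreMai78} described the latter as a concatenation of Lyndon words.

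A shift rule maps each window to the next one. Fredricksen~\cite{Fre72} found an efficient shift rule for the binary prefer-max sequence, and Amram, Ashlagi, Rubin, Svoray, Schwartz, and Weiss~\cite{AARSSW} found one for every alphabet, running in $O(n)$ time. Amram and Rubin~\cite{AmrRub20} then showed how to advance $c$ steps in $O(n+c)$ time. This is optimal if all $c$ letters have to be written. However, $c$ may be exponential in $n$, and the window reached has only $n$ letters. We call the map from a window and a number $c$ to the window $c$ steps later the \emph{jump rule}.

A long jump can be made by finding the position of the window (ranking), adding $c$, and finding the window at the new position (unranking). Some De Bruijn sequences are designed to make ranking easy~\cite{MitEtzPat96}. For the prefer-min sequence, Kociumaka, Radoszewski, and Rytter~\cite{KRR16} rank in $O(n^2\log k)$ time and unrank in $O(n^3\log^2k)$ time on a word RAM. Related algorithms are due to Kopparty, Kumar, and Saks~\cite{KKS16} and to Sawada and Williams~\cite{SawWil17}. To our knowledge the exponents $2$ and $3$ have not been lowered; see the recent account in~\cite[Section~3]{GIJS26}. The best earlier bound for a jump is thus $O(\min\{n+c,\;n^3\log^2k\})$.

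We show that all three problems can be solved in quasi-linear time. Put $B\eqdef n\log(nk)$, and let $\M(b)=O(b\log b)$ be the cost of multiplying $b$-bit integers. For all $n,k\geq2$ and all $c$, Theorem~\ref{th:main} gives deterministic algorithms that use
\[
O(\M(B)\log n)\ \text{ for ranking,}\qquad O(\M(B)\log^6n)\ \text{ for unranking and jumping,}
\]
counted in bit operations. As a window has $n\log k$ bits, these bounds are optimal up to factors polylogarithmic in the input size. An arbitrary jump therefore costs about as much as the single step of~\cite{AARSSW}. Theorem~\ref{th:lower} shows that, for any fixed $k$, removing the logarithmic factors altogether would give linear-time integer multiplication.

We build on several known ideas. The reduction of ranking to a count of words with bounded rotations comes from~\cite{KRR16}. We express that count using the numeration systems of Parry~\cite{Par60} and Bertrand-Mathis~\cite{Ber89}, and evaluate it by the Graeffe iteration of Bostan and Mori~\cite{BosMor21}. Our analysis of that iteration is an integer version of the one by Kinoshita and Li~\cite{KinLi24}. Most of the work lies in unranking, where binary search would still take quadratic time. We instead linearize the count, as in Newton's method, and solve the linear problem by divide and conquer.

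Section~\ref{sec:prelim} fixes notation and states the facts we quote. Section~\ref{sec:jump} expresses the jump rule through one counting function, and Section~\ref{sec:alg} evaluates and inverts this function. Section~\ref{sec:lower} contains the reduction from multiplication, and Section~\ref{sec:discuss} some closing remarks.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $n,k\geq2$, and words of equal length are compared lexicographically. The letters of a word $v$ are $v_1,v_2,\dots$, and $v[i..j]\eqdef v_i\cdots v_j$. The rotation $\cR$ moves the first letter of a word to its end. We write $o(v)$ for the number of distinct rotations of $v$, and $\mx v$ for the largest of them. The word $v$ is \emph{maximal} if $v=\mx v$, and its \emph{root} is $v[1..o(v)]$.

A word is \emph{dominant} if each of its suffixes is at most its prefix of the same length. Maximal words are dominant, and a dominant word remains so if we take a prefix or append zeros. Under the complementation $\sigma\mapsto k-1-\sigma$, maximal and dominant words become the expanded Lyndon words and the pre-necklaces of~\cite{AARSSW}.

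Let $\nu_0\nu_1\cdots\nu_{k^n-1}$ be the prefer-max sequence, which begins with $(k-1)^n$. For $j\in\Z_{k^n}$ let $\win(j)\eqdef\nu_j\cdots\nu_{j+n-1}$, and let $\pos$ be the inverse of $\win$. The jump rule is
\begin{equation}
\label{eq:jump}
\jump(v,c)\eqdef\win(\pos(v)+c),\qquad v\in[k]^n,\ c\in\Z_{k^n}.
\end{equation}
The next two lemmas are known results, stated here after complementation.

\begin{lemma}[\cite{FreKes77,FreMai78} and {\cite[Section~3]{AARSSW}}]
\label{lem:fkm}
The prefer-max sequence is the concatenation of the roots of the maximal words of length $n$, these words being taken in decreasing order. If $a=y\sigma0^t$ is such a word, with a letter $\sigma\neq0$, then the window starting where the root of $a$ starts is $a$, and the next smaller maximal word begins with $y(\sigma-1)$.
\end{lemma}

\begin{lemma}[\cite{Duv83} and {\cite[Theorem~2.1]{CRSSM00}}]
\label{lem:duval}
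With $O(n)$ operations on letters and indices one can test whether $v\in[k]^n$ is dominant, and find $\mx v$, $o(v)$, and the $e\in[o(v)]$ with $v=\cR^e(\mx v)$. Within the same bound one can find the largest dominant word of length $n$ that has a given non-empty dominant prefix.
\end{lemma}

Integers are written in binary, and time means the number of bit operations. As usual, we assume that $\M(b)/b$ is non-decreasing and $\M(2b)=O(\M(b))$. One may take $\M(b)=O(b\log b)$~\cite{HarHoe21}. We abbreviate
\[E\eqdef\M(B)\log n.\]
By Newton's iteration, division of $b$-bit integers takes $O(\M(b))$ time, and $\floor{r^{1/n}}$ is found in $O(E)$ time for $r<k^n$; see~\cite{BreZim10}. The coefficient of $z^j$ in a power series $F$ is denoted $[z^j]F$.

\section{Jump-Rule Construction}
\label{sec:jump}

The construction rests on one counting function and its inverse.

\begin{definition}
For $v\in[k]^n$, let $T(v)$ be the number of $y\in[k]^n$ with $\mx y<v$. For $0\leq r<k^n$, let $\loc(r)$ be the unique maximal word $a\in[k]^n$ with $T(a)\leq r<T(a)+o(a)$.
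\end{definition}

If $a$ is maximal, then $T(v)\leq T(a)$ for $v\leq a$, and $T(v)\geq T(a)+o(a)$ for $v>a$. Hence
\begin{equation}
\label{eq:compare}
v\leq\loc(r)\iff T(v)\leq r.
\end{equation}
Also, by Lemma~\ref{lem:fkm}, every maximal $a\neq0^n$ satisfies
\begin{equation}
\label{eq:pos}
\pos(a)=k^n-T(a)-o(a).
\end{equation}

\begin{example}
For $n=2$ and $k=3$ the maximal words are $22,21,20,11,10,00$, and $T$ takes the values $8,6,4,3,1,0$ on them. The sequence is $221201100$, and $\pos(11)=9-3-1=5$.
\end{example}

The following is a version of the reduction in~\cite{KRR16} with a smaller overhead.

\begin{theorem}
\label{th:reduce}
With $O(\M(B))$ additional time, a value of $\pos$ can be computed from one value of $T$, and a value of $\win$ from two values of $\loc$ and one value of $T$. In both cases $T$ is needed only at a dominant word.
\end{theorem}

\begin{proof}
The sequence ends with $10^n$. Thus $\win(k^n-n-1)=10^{n-1}$, and $\win(k^n-i)=0^i(k-1)^{n-i}$ for $1\leq i\leq n$. These windows are handled directly.

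Every other position is $j=\pos(a)+e$, where $a=y\sigma0^t>10^{n-1}$ is maximal, $\sigma\neq0$, and $0\leq e<o(a)$. The next smaller maximal word $a'$ is not $0^n$, so Lemma~\ref{lem:fkm} gives
\begin{equation}
\label{eq:window}
\win(j)=a[e+1..o(a)]\;a'[1..n-o(a)+e].
\end{equation}
Since $a=\loc(k^n-1-j)$ and $a'=\loc(T(a)-1)$, equations \eqref{eq:pos} and~\eqref{eq:window} compute $\win(j)$.

As $a'$ begins with $y(\sigma-1)$, the window \eqref{eq:window} is of one of two kinds. If $e<o(a)-t$, it is $\cR^e(a)$. Otherwise it is $0^su$, where $1\leq s=o(a)-e\leq t$ and $u=a'[1..n-s]$. In this case $u$ starts with a non-zero letter and is not a prefix of $a$, so $a'$ is the largest maximal word with prefix $u$.

Given $v$, compute $a=\mx v$ and the offset $e$ by Lemma~\ref{lem:duval}, and let $t$ count the trailing zeros of $a$. If $e<o(a)-t$, then $\pos(v)=\pos(a)+e$. If not, $v$ is of the second kind, and we read off $s$ and $u$. Let $v'$ be the largest dominant word of length $n$ with prefix $u$. The maximal words above $a'$ are exactly those above $v'$. Therefore
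\[\pos(v)=\pos(a')-s=k^n-T(v')-\delta-s,\]
where $\delta=o(v')$ if $v'$ is maximal, and $\delta=0$ otherwise.
\end{proof}

To obtain a formula for $T$, we attach a numeration system to each dominant word. Lemmas~\ref{lem:blocks}--\ref{lem:count} are finite versions of classical facts on $\beta$-expansions~\cite{Par60,Ber89,FLP94}. We prove them in the form we need.

\begin{definition}
\label{def:blocks}
Let $p\in[k]^m$ be dominant, with $1\leq m\leq n$ and $p_1\geq1$. A word is \emph{admissible} if each of its non-empty suffixes is at most the prefix of $p0^\infty$ of the same length. It is \emph{strict} if all these inequalities are strict. A \emph{block} is a word $p[1..i-1]\sigma$ with $1\leq i\leq m$ and $\sigma<p_i$. We let $U_j$ be the number of strict words of length $j$, and put $P(z)\eqdef\sum_ip_iz^i$.
\end{definition}

The word $p$ will always be clear from the context. Admissibility is preserved by taking subwords and by appending zeros. Strictness is preserved by taking suffixes and by concatenation. We also note that
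\begin{equation}
\label{eq:lower}
w\text{ admissible and }\sigma<w_i\quad\Longrightarrow\quad w[1..i-1]\sigma\text{ strict}.
\end{equation}

\begin{lemma}
\label{lem:blocks}
The strict words are the concatenations of blocks. The admissible words are the concatenations of blocks followed by a possibly empty prefix of $p0^\infty$. These factorizations are unique, and are found in one left-to-right scan.
\end{lemma}

\begin{proof}
The word $p$ is admissible, so blocks are strict by~\eqref{eq:lower}. Words of the stated forms are therefore strict and admissible, respectively. Conversely, an admissible word either is a prefix of $p0^\infty$, or starts with a block, which we remove before continuing. A strict word cannot end with a non-empty prefix of $p0^\infty$. Uniqueness holds because no block is a prefix of another block or of $p0^\infty$.
\end{proof}

There are $p_i$ blocks of length $i$, and hence
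\[U(z)\eqdef\sum_{j\geq0}U_jz^j=\frac1{1-P(z)},\qquad 1=U_0\leq U_1\leq U_2\leq\cdots.\]
For a word $w$ with $|w|\leq\ell$, define $\rho_\ell(w)\eqdef\sum_iw_iU_{\ell-i}$.

\begin{lemma}
\label{lem:rank}
If $w$ is admissible, then $\rho_\ell(w)$ is the number of strict words of length $\ell$ that are smaller than $w0^{\ell-|w|}$.
\end{lemma}

\begin{proof}
A smaller word has a unique form $w[1..i-1]\sigma y$ with $\sigma<w_i$ and $|y|=\ell-i$. By~\eqref{eq:lower}, it is strict if and only if $y$ is.
\end{proof}

In particular, $\rho_\ell(w)\leq U_\ell$ for admissible $w$, and each integer $0\leq R<U_\ell$ is the value of $\rho_\ell$ at exactly one strict word $W_\ell(R)$ of length $\ell$. Let $w=W_\ell(R)[1..h]$. Since suffixes of strict words are strict,
\begin{equation}
\label{eq:split}
0\leq R-\rho_\ell(w)<U_{\ell-h},\qquad W_\ell(R)=w\,W_{\ell-h}(R-\rho_\ell(w)).
\end{equation}
Moreover, by Lemma~\ref{lem:rank}, every admissible $u$ of length $h$ satisfies
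\begin{equation}
\label{eq:test}
u\leq w\iff\rho_\ell(u)\leq R.
\end{equation}

\begin{lemma}
\label{lem:count}
If $|p|=n$, then
\[T(p)=[z^n]\frac{zP'(z)}{1-P(z)}=n\,[z^n]\ln\frac1{1-P(z)}.\]
\end{lemma}

\begin{proof}
We have $\mx y<p$ if and only if a block starts at every position of the two-sided word $\cdots yyy\cdots$. Suppose this holds. Each suffix of a block is a concatenation of blocks, so two occurrences of blocks are nested or disjoint. The inclusion-maximal occurrences therefore form an $n$-periodic tiling. Conversely, in a tiling by blocks, every position starts a block that lies inside its tile. Then $\mx y<p$, and the tiles are the inclusion-maximal occurrences.

Thus $T(p)$ counts the $n$-periodic tilings of $\Z$ by blocks. If the tile covering position $1$ has length $i$, there are $p_i$ choices for it, $i$ choices for its placement, and $U_{n-i}$ choices for the rest of the period. This gives $T(p)=\sum_i ip_iU_{n-i}$, as claimed.
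\end{proof}

Now let $v\in[k]^n$ be dominant with prefix $p$ of length $m$, and let $Y(z)\eqdef\sum_{i>m}v_iz^i$. Apply Lemma~\ref{lem:count} to $v$ and to $p0^{n-m}$, and use $1-P-Y=(1-P)(1-YU)$. We obtain
\begin{equation}
\label{eq:expand}
\frac{T(v)-T(p0^{n-m})}{n}=\sum_{t\geq1}\frac1t\,[z^n]\bigl(Y(z)U(z)\bigr)^t.
\end{equation}
The term $t=1$ equals $\rho_{n-m}(v[m+1..n])$.

\section{Efficient Jump-Rule Algorithm}
\label{sec:alg}

This section is devoted to our main theorem.

\begin{theorem}
\label{th:main}
For all $n,k\geq2$, with $B=n\log(nk)$, the function $\pos$ can be computed in $O(\M(B)\log n)$ time, and the functions $\win$ and $\jump$ in $O(\M(B)\log^6n)$ time. The algorithms are deterministic, they need no precomputation, and the implied constants are absolute.
\end{theorem}

We first evaluate $T$ and $\rho_\ell$, then invert the linear function $\rho_\ell$, and finally use \eqref{eq:expand} to invert $T$.

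\begin{lemma}
\label{lem:graeffe}
Let $1\leq\ell\leq n$, and let $F,H\in\Z[z]$ have degree at most $\ell$, with $H(0)=1$. Suppose that $\|F\|,\|H\|\leq n^2k$, where $\|\cdot\|$ is the sum of the absolute values of the coefficients. Then $[z^\ell](F/H)$ can be computed in $O(\ell E/n)$ time.
\end{lemma}

\begin{proof}
As in~\cite{BosMor21}, write $F(z)H(-z)=F_0(z^2)+zF_1(z^2)$ and $H(z)H(-z)=H_1(z^2)$. Then
\[[z^\ell]\frac FH=[z^{\floor{\ell/2}}]\frac{F_{\ell\bmod2}}{H_1}.\]
Discard all terms of degree above $\floor{\ell/2}$ and repeat. When the index reaches $0$, the answer is the constant term of the numerator.

The norm is submultiplicative and does not grow under truncation. After $t$ steps, with $2^t\leq\ell$, both polynomials thus have norm at most $(n^2k)^{2^t}$, and they have at most $2\ell/2^t$ coefficients. By Kronecker substitution, each product is a product of integers of $O(\ell\log(nk))$ bits, whatever the value of $t$. It costs $O(\ell\,\M(B)/n)$, and there are $O(\log n)$ steps.
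\end{proof}

By Lemmas~\ref{lem:count} and~\ref{lem:graeffe}, and since $T(0^n)=0$, we can compute $T$ at any dominant word in $O(E)$ time. Likewise, $U_\ell$ or $\rho_\ell(w)$ can be computed in $O(\ell E/n)$ time, reading at most $\ell$ letters of $p$. We call this an \emph{evaluation of size $\ell$}.

To invert $\rho_\ell$, we show that the weights $U_j$ are close to a geometric progression, uniformly in $p$. Set
\[N\eqdef\max\{n+1,2^{20}\},\quad L\eqdef\ln N,\quad\gamma\eqdef\frac1{5000L^3},\quad K\eqdef40000\lceil\log_2N\rceil^3.\]
Then $\gamma(K-4)\geq7$ and $K=O(\log^3n)$. Let $x\in(0,1]$ be the positive solution of $P(x)=1$, and put $\beta\eqdef1/x$ and $\bar U_j\eqdef U_jx^j$. These real numbers appear only in the analysis.

\begin{lemma}
\label{lem:growth}
Let $w$ be an admissible word.
\begin{enumerate}[(a)]
\item $\sum_iw_ix^i\leq1$.
\item $\beta^j/N\leq U_j\leq\beta^j$ for $0\leq j\leq n$.
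\item If $w$ has $t\geq1$ non-zero letters, then $U_{|w|}\geq2^{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for prefixes of $p0^\infty$. Otherwise $w$ starts with a block, of length $i$ say. By induction on $|w|$, the sum is at most $\sum_{j<i}p_jx^j+(p_i-1)x^i+x^i\leq1$.

(b) The upper bound follows by induction from $U_j=\sum_{i\leq j}p_iU_{j-i}$. For the lower bound, put $q_i\eqdef\sum_{j>i}p_jx^j$ and $Q(\zeta)\eqdef\sum_{i\geq0}q_i\zeta^i$. Then $q_0=1$, and (a), applied to the suffixes of $p$, gives $q_i\leq x^i$. Comparing coefficients gives the first of the following identities, and the second is a consequence:
\begin{equation}
\label{eq:Q}
(1-\zeta)Q(\zeta)=1-P(x\zeta),\qquad Q(\zeta)\sum_j\bar U_j\zeta^j=\frac1{1-\zeta}.
\end{equation}
Thus $1=\sum_{i\leq j}q_i\bar U_{j-i}\leq x^j\sum_{i\leq j}U_{j-i}\leq(j+1)x^jU_j$.

(c) Replace by zeros the last non-zero letter of $w$ and any subset of the other non-zero letters. This gives $2^{t-1}$ distinct strict words.
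\end{proof}

The next lemma is a renewal theorem with an explicit rate. What matters is that $1/\gamma$ is polylogarithmic even when $\beta$ is very close to $1$.

\begin{lemma}
\label{lem:gap}
If $\ln\beta\geq1/N$, then $|\bar U_j-\bar U_{j-1}|\leq N^2x^{\gamma j}$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Put $\lambda\eqdef\ln\beta$ and $s_0\eqdef\beta^\gamma$. By~\eqref{eq:Q}, $\bar U_j-\bar U_{j-1}=[\zeta^j](1/Q)$. The polynomial $Q$ has no zero with $|\zeta|<1$, since there $|P(x\zeta)|<1$. By Cauchy's estimate on the circle of radius $s_0$, it suffices to prove that
\[|Q(\zeta)|\geq N^{-2}\quad\text{for }\zeta=se^{\mathrm i\theta},\ 1\leq s\leq s_0,\ |\theta|\leq\pi.\]
Note that $q_is_0^i\leq\beta^{-i/2}$. If $\beta\geq9$, then $|Q(\zeta)|\geq1-\sum_{i\geq1}3^{-i}=1/2$, and we are done.

Assume $\beta<9$, and let $J\eqdef\lceil4L/\lambda\rceil\leq5L/\lambda$. Then
\begin{equation}
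\label{eq:tail}
\sum_{i>J}q_is_0^i\leq\frac2\lambda e^{-\lambda J/2}\leq\frac2N\leq\frac12.
\end{equation}
If $|\theta|\leq\pi/(2J)$, the terms $q_i\zeta^i$ with $i\leq J$ have non-negative real part. As $q_0=1$, \eqref{eq:tail} gives $|Q(\zeta)|\geq1/2$.

It remains to treat $|\theta|>\pi/(2J)$. Here $|1-e^{\mathrm i\theta}|\geq2|\theta|/\pi\geq\lambda/(5L)$. Let $\kappa\eqdef p_1x\geq x$. From $1-\kappa=q_1\leq x$ we get $\kappa\geq1/2$. For $i\geq1$ we have $q_i\leq1-\kappa\leq1-x\leq\lambda$. Since $s_0^J\leq e^{5\gamma L}\leq2$, \eqref{eq:tail} yields $Q(s)\leq1+2J\lambda+\frac12\leq11L$. Also $s-1\leq2\gamma\lambda$, so
\begin{equation}
\label{eq:loss}
P(xs)-1=(s-1)Q(s)\leq22\gamma\lambda L\leq\frac{\lambda}{220L^2}.
\end{equation}
Let $\alpha\eqdef1-\kappa s\leq\lambda$. Then
\[|1-\kappa\zeta|^2=\alpha^2+\kappa s|1-e^{\mathrm i\theta}|^2\geq\alpha^2+\frac{\lambda^2}{50L^2}.\]
For $C>0$ the function $\sqrt{\alpha^2+C}-\alpha$ decreases in $\alpha$. Hence
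\begin{equation}
\label{eq:gain}
|1-\kappa\zeta|-\alpha\geq\lambda\Bigl(\sqrt{1+\tfrac1{50L^2}}-1\Bigr)\geq\frac{\lambda}{110L^2}.
\end{equation}
We separate the linear term of $P$ and use \eqref{eq:loss} and~\eqref{eq:gain}:
\begin{align*}
|1-P(x\zeta)|&\geq|1-\kappa\zeta|-(P(xs)-\kappa s)\\
&=(|1-\kappa\zeta|-\alpha)-(P(xs)-1)\geq\frac{\lambda}{220L^2}.
\end{align*}
Finally $|1-\zeta|\leq3$, so $|Q(\zeta)|\geq1/(660NL^2)\geq N^{-2}$, because $N\geq2^{20}$.
\end{proof}

Consequently, the first $h$ letters of $W_\ell(R)$ are approximately determined by a problem of size $Kh$.

\begin{lemma}
\label{lem:scale}
Suppose that $U_h\geq N$, $\ell'\eqdef Kh<\ell\leq n$, and $0\leq R<U_\ell$. Then $G\eqdef W_\ell(R)[1..4h]$ satisfies
\[\bigl|RU_{\ell'}/U_\ell-\rho_{\ell'}(G)\bigr|<\tfrac12U_{\ell'-h}.\]
\end{lemma}

\begin{proof}
We have $\beta^h\geq N$, so $x^h\leq1/N$ and $\ln\beta\geq1/N$. Let $\eta\eqdef x^{3h}$. For $(K-4)h\leq j,j'\leq n$, Lemmas~\ref{lem:growth}(b) and~\ref{lem:gap} give
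\[|\bar U_j/\bar U_{j'}-1|\leq N\cdot n\cdot N^2x^{7h}\leq\eta.\]
Hence, for $1\leq i\leq4h$, the quotient
\[\frac{U_{\ell-i}/U_\ell}{U_{\ell'-i}/U_{\ell'}}=\frac{\bar U_{\ell-i}}{\bar U_{\ell'-i}}\cdot\frac{\bar U_{\ell'}}{\bar U_\ell}\]
is within $3\eta$ of $1$. As $\rho_{\ell'}(G)\leq U_{\ell'}$, it follows that $|\rho_\ell(G)/U_\ell-\rho_{\ell'}(G)/U_{\ell'}|\leq3\eta$. By~\eqref{eq:split},
\[0\leq R-\rho_\ell(G)<U_{\ell-4h}\leq Nx^{4h}U_\ell\leq\eta U_\ell.\]
The difference in the statement is therefore at most $4\eta U_{\ell'}\leq4Nx^{2h}U_{\ell'-h}\leq4U_{\ell'-h}/N$.
\end{proof}

A small numerical error may change many letters, because of carries. We show that if the estimate is rounded down, a single carry repairs it.

\begin{definition}
The \emph{candidates} of an admissible word $w$ of length $h$ are $w$ itself and the words $w[1..j-1](w_j+1)0^{h-j}$, where $j$ ranges over the positions at which a block ends in the factorization of $w$.
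\end{definition}

Increasing the last letter of a block gives a block or a prefix of $p$, so all candidates are admissible. The smallest is $w$, and the others increase as $j$ decreases. A binary search among them thus needs $O(\log n)$ comparisons.

\begin{lemma}
\label{lem:round}
Let $G$ be admissible, $1\leq h\leq|G|\leq\ell$, and $g\eqdef G[1..h]$. Suppose that $|S-\rho_\ell(G)|<\frac12U_{\ell-h}$, and let $R'\eqdef\floor{S-\frac12U_{\ell-h}}$. If $R'<0$, then $g=0^h$. Otherwise $R'<U_\ell$, and $g$ is a candidate of $w\eqdef W_\ell(R')[1..h]$.
\end{lemma}

\begin{proof}
The hypothesis gives
\[\rho_\ell(G)-U_{\ell-h}\leq R'<\rho_\ell(G)\leq U_\ell.\]
If $R'<0$, then $\rho_\ell(g)\leq\rho_\ell(G)<U_{\ell-h}$, which forces $g=0^h$. Otherwise Lemma~\ref{lem:rank} gives $W_\ell(R')<G0^{\ell-|G|}$, so $w\leq g$.

Suppose that $w<g$, with first difference at position $j$. By~\eqref{eq:lower} applied to $g$, the word $w[1..j]$ is strict. Hence $u\eqdef w[1..j-1](w_j+1)0^{h-j}$ is a candidate. By~\eqref{eq:test}, $\rho_\ell(u)>R'\geq\rho_\ell(g)-U_{\ell-h}$. On the other hand, $g_i\geq u_i$ for all $i$, so $g\neq u$ would imply $\rho_\ell(g)-\rho_\ell(u)\geq U_{\ell-h}$. Thus $g=u$.
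\end{proof}

\begin{algorithm}[H]
\caption{$\pre(\ell,R,h)$, for $1\leq h\leq\ell\leq n$ and $0\leq R<U_\ell$.}
\label{alg:prefix}
\begin{algorithmic}[1]
\If{$h=1$ or $U_h<N$}
  \State return $W_\ell(R)[1..h]$, found one non-zero letter at a time \label{l:base}
\ElsIf{$\ell\leq Kh$}
  \State $w\gets\pre(\ell,R,\floor{h/2})$ \label{l:split}
  \State return $w\;\pre(\ell-|w|,\,R-\rho_\ell(w),\,h-|w|)$
\Else
  \State $\ell'\gets Kh$;\quad $R'\gets\floor{RU_{\ell'}/U_\ell-\frac12U_{\ell'-h}}$
  \State if $R'<0$, return $0^h$
  \State $w\gets\pre(\ell',R',h)$ \label{l:scale}
  \State return the largest candidate $u$ of $w$ with $\rho_\ell(u)\leq R$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:prefix}
Algorithm~\ref{alg:prefix} returns $W_\ell(R)[1..h]$ in $O\bigl((1+Kh/n)E\log^2n\bigr)$ time.
\end{lemma}

\begin{proof}
We first describe line~\ref{l:base}. By~\eqref{eq:split}, the first letter of $W_\ell(R)$ is $\floor{R/U_{\ell-1}}$. Its first non-zero letter is therefore at the least $i$ with $U_{\ell-i}\leq R$, and equals $\floor{R/U_{\ell-i}}$. We find $i$ by binary search and continue with $\ell-i$ and $R\bmod U_{\ell-i}$, until $h$ letters are known. By Lemma~\ref{lem:growth}(c), only $O(\log n)$ of them are non-zero. So line~\ref{l:base} makes $O(\log^2n)$ evaluations.

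The second branch is correct by~\eqref{eq:split}. In the third, Lemmas~\ref{lem:scale} and~\ref{lem:round} show that the answer is $0^h$ if $R'<0$, and a candidate of $w$ otherwise. By~\eqref{eq:test}, it is the candidate returned, and binary search finds it with $O(\log n)$ evaluations.

For the running time, note that the call in line~\ref{l:scale} enters the second branch. Merge it with its caller. The calls then form a binary tree of depth $O(\log n)$ in which $h$ is halved at each level. A node makes $O(\log n)$ evaluations if it is internal, and $O(\log^2n)$ if it is a leaf. The bounds for these evaluations also cover its other work. The root costs $O(E\log^2n)$. Any other node, with parameter $h'$, is called from the second branch, so its evaluations have size at most $K(2h'+1)\leq3Kh'$. The parameters $h'$ sum to $O(h\log n)$ over the internal nodes, and to at most $h$ over the leaves. These evaluations thus have total size $O(Kh\log^2n)$, and Lemma~\ref{lem:graeffe} completes the proof.
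\end{proof}

We turn to the inversion of $T$. Fix $1\leq r<k^n$ and let $a\eqdef\loc(r)$. Since $T(\sigma0^{n-1})=\sigma^n$, \eqref{eq:compare} gives $a_1=\floor{r^{1/n}}\geq1$. Suppose that a prefix $p=a[1..m]$ is known, where $1\leq m<n$. We apply Definition~\ref{def:blocks} to this $p$, and put
\begin{equation}
\label{eq:S}
\ell\eqdef n-m,\qquad S\eqdef\left\lfloor\frac{r-T(p0^\ell)}{n}\right\rfloor.
\end{equation}
Because $a$ is dominant, all its subwords of length at most $m$ are admissible. The next two lemmas allow us to test a guess for the following letters of $a$, and to make a good guess.

\begin{lemma}
\label{lem:oracle}
For an admissible word $u$ of length $h\leq\ell$, one can decide in $O(E)$ time whether $u\leq a[m+1..m+h]$.
\end{lemma}

\begin{proof}
The question is whether $v\eqdef pu0^{\ell-h}$ is at most $a$. We claim that $v\leq a$ implies that $v$ is dominant. By~\eqref{eq:compare}, it then suffices to test that $v$ is dominant and, if so, that $T(v)\leq r$.

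We may assume $v<a$, with first difference at $j>m$. For $2\leq i\leq j$,
\[v[i..j]<a[i..j]\leq a[1..j-i+1]=v[1..j-i+1].\]
A suffix of $v$ starting after $j$ is admissible. It is thus at most the corresponding prefix of $p0^\infty$, and hence of $v$. This proves the claim.
\end{proof}

\begin{lemma}
\label{lem:newton}
If $2m\geq n$, then $S=\rho_\ell(a[m+1..n])$. If $2m<n$ and $U_m\geq N^5$, then
\[0\leq S-\rho_\ell(a[m+1..2m])\leq5N\beta^{n-2m}.\]
\end{lemma}

\begin{proof}
We use \eqref{eq:expand} with $v=a$, together with $0\leq r-T(a)<n$. If $2m\geq n$, the terms with $t\geq2$ vanish, which proves the first claim. The lower bound in the second claim holds because $Y$ and $U$ have non-negative coefficients.

For the upper bound, note that $x^m\leq N^{-5}$. Cut $a[m+1..n]$ into consecutive pieces of length $m$, the last possibly shorter. Lemma~\ref{lem:growth}(a) applies to each piece, so
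\[Y(x)\leq2x^m,\qquad\sum_{i>2m}a_ix^i\leq2x^{2m}.\]
As $U_j\leq\beta^j$, the term $t=1$ of \eqref{eq:expand} exceeds $\rho_\ell(a[m+1..2m])$ by at most $2\beta^{n-2m}$. For $j\leq n$ we have $[z^j]U^t\leq N^{t-1}\beta^j$, so the other terms sum to at most
\[\frac12\sum_{t\geq2}N^{t-1}(2x^m)^t\beta^n\leq4N\beta^{n-2m}.\]
Lastly, $(r-T(a))/n<1\leq\beta^{n-2m}$. The total is at most $(4N+3)\beta^{n-2m}$.
\end{proof}

\begin{algorithm}[H]
\caption{$\loc(r)$, for $0\leq r<k^n$.}
\label{alg:locate}
\begin{algorithmic}[1]
\State if $r=0$, return $0^n$
\State $p\gets$ the one-letter word $\floor{r^{1/n}}$
\While{$|p|<n$}
  \State $m\gets|p|$; compute $\ell$ and $S$ by \eqref{eq:S}
  \If{$2m<n$ and $U_m<N^5$}
    \State extend $p$ through the next non-zero letter of $a$, or to its end \label{l:slow}
  \ElsIf{$2m<n$ and $m=1$}
    \State append $a_2$ to $p$ \label{l:second}
  \Else
    \State $h\gets\ell$ if $2m\geq n$, and $h\gets\floor{m/2}$ otherwise \label{l:fast}
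    \State $R'\gets\floor{S-\frac12U_{\ell-h}}$
    \If{$R'<0$}
      \State append $0^h$ to $p$
    \Else
      \State $w\gets\pre(\ell,R',h)$
      \State append the largest candidate $u$ of $w$ with $u\leq a[m+1..m+h]$ \label{l:endfast}
    \EndIf
  \EndIf
\EndWhile
\State return $p$
\end{algorithmic}
\end{algorithm}

Lines~\ref{l:slow}, \ref{l:second}, and~\ref{l:endfast} are binary searches, in which the unknown word $a$ is accessed only through Lemma~\ref{lem:oracle}. Their ranges are given in the proof below.

\begin{example}
Let $n=6$, $k=2$, $r=37$, and suppose that $p=110$ is known. The blocks are $0$ and $10$, and $T(110000)=18$. Hence $S=3$, $h=3$, and $R'=2$. The strict words of length $3$ are $000$, $010$, $100$, so $w=100$. Its candidates are $100$, $101$, and $110$. The word $110110$ is dominant and $T(110110)=36\leq r$, so $\loc(37)=110110$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:main}]
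The bound for $\pos$ follows from Theorem~\ref{th:reduce}, since $T$ costs $O(E)$. By the same theorem and~\eqref{eq:jump}, it remains to show that Algorithm~\ref{alg:locate} computes $a=\loc(r)$ in $O(E\log^5n)$ time. We check, for each branch, that $p$ remains a prefix of $a$.

In line~\ref{l:slow}, all letters of $a$ are at most $p_1=U_1<N^5$. Consider the words of length $\ell$ that have at most one non-zero letter, this letter being at most $p_1$. They are admissible, and there are at most $N^6$ of them. The largest one not exceeding $a[m+1..n]$ reveals the next non-zero letter of $a$, or shows that there is none. It is found in $O(E\log n)$ time. Each execution of this line, except possibly the last, adds a non-zero letter to $p$. By Lemma~\ref{lem:growth}(c) applied to $p$, the condition $U_m<N^5$ allows only $O(\log n)$ executions.

Line~\ref{l:second} is executed at most once. Here $\beta=a_1\geq N^5$ and $U_j=a_1^j$. By Lemma~\ref{lem:newton}, $0\leq S/a_1^{n-2}-a_2\leq5N$. A binary search among the letters $\sigma\leq a_1$ in this range finds $a_2$ in $O(E\log n)$ time.

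For lines~\ref{l:fast}--\ref{l:endfast} it suffices to verify the hypothesis of Lemma~\ref{lem:round}. If $2m\geq n$, take the admissible word $G=a[m+1..n]$, for which $S=\rho_\ell(G)$. Otherwise take the admissible word $G=a[m+1..2m]$. Then $\beta^{m-h}\geq\beta^{m/2}\geq N^{5/2}$, and Lemmas~\ref{lem:growth}(b) and~\ref{lem:newton} give
\[\tfrac12U_{\ell-h}\geq\frac{\beta^{n-m-h}}{2N}\geq\tfrac12N^{3/2}\beta^{n-2m}>5N\beta^{n-2m}\geq|S-\rho_\ell(G)|.\]
In both cases the word appended is $a[m+1..m+h]$.

Each execution of this last branch either completes $a$ or multiplies $m$ by at least $4/3$. So there are $O(\log n)$ executions, and their values of $h$ sum to at most $n$. By Lemmas~\ref{lem:prefix} and~\ref{lem:oracle}, the total time is
\[O(E\log^3n+KE\log^2n)=O(E\log^5n).\qedhere\]
\end{proof}

\section{A Reduction from Multiplication}
\label{sec:lower}

Over a fixed alphabet, one might hope to jump in $O(n)$ time. The next theorem shows that the quadratic term of \eqref{eq:expand} is an obstacle.

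\begin{theorem}
\label{th:lower}
Fix $k\geq2$, and let $b\geq16$ be a power of two. A $b$-bit integer can be squared using two values of $\jump$ at order $n=64b$, and $O(b)$ additional time. In particular, an $O(n)$-time jump rule would yield linear-time integer multiplication.
\end{theorem}

\begin{proof}
Let $m=24b$ and $p=1^m$, so that $U(z)=(1-z)/(1-2z+z^{m+1})$. Expanding in powers of $z^{m+1}$ gives
\begin{gather*}
U_j=2^{j-1},\qquad[z^j]U^2=(j+3)2^{j-2}\qquad(1\leq j\leq m),\\
U_j=2^{j-1}-(j-m+1)2^{j-m-2}\qquad(m<j\leq2m).
\end{gather*}
Let $Y=\sum_iy_iz^i$ be non-zero, with $y_i\in\{0,1\}$ and with support in $29b<i\leq30b+1$. Let $v=1^my_{m+1}\cdots y_n$. This word has a unique longest cyclic run of ones, at its start, so it is maximal and $o(v)=n$. Only the terms $t=1,2$ contribute to~\eqref{eq:expand}, and they give
\[T(v)=T(p0^{n-m})+n\bigl(2^{n-1}Y(\tfrac12)-X+D(Y)\bigr),\]
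where
\begin{align*}
X&\eqdef\sum_iy_i(n-i-m+1)2^{n-i-m-2},\\
D(Y)&\eqdef\sum_{i,j}y_iy_j(n-i-j+3)2^{n-i-j-3}.
\end{align*}
Since $n\leq2^b$ and $Y(\frac12)<2^{-29b}$, these integers satisfy $0\leq X<2^{12b}$ and $0\leq D(Y)<2^{7b}$. All exponents in $X$ are at least $10b-3$, so $2^{7b}$ divides $X$.

Put $\Delta\eqdef2^{12b}-X+D(Y)$, so that $0<\Delta<2^{13b}$. Let $v'$ be the word of length $n$ consisting of $1^m$, then zeros, then the binary digits of $\Delta$, and one final zero. It too is maximal with $o(v')=n$. For $v'$ only the term $t=1$ of \eqref{eq:expand} contributes, and $T(v')=T(p0^{n-m})+n\Delta$. By~\eqref{eq:pos},
\[v'=\jump(v,c),\qquad c\eqdef n\bigl(2^{n-1}Y(\tfrac12)-2^{12b}\bigr).\]
As $n$ is a power of two, $v$ and $c$ can be written down in $O(b)$ time. One jump therefore reveals $D(Y)=\Delta\bmod2^{7b}$.

Given an integer $0<f<2^b$, choose $Y$ with support in $29b<i\leq30b$ and $Y(\frac12)=2^{-30b}f$. Two jumps give $D(Y)$ and $D(zY)$, and
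\[D(Y)-4D(zY)=2^{n-2}Y(\tfrac12)^2=2^{4b-2}f^2.\]
Multiplication reduces to squaring by $2ff'=(f+f')^2-f^2-f'^2$.
\end{proof}

\section{Discussion}
\label{sec:discuss}

Every iterate of the shift rule of~\cite{AARSSW} can be computed in quasi-linear time, over any alphabet. By complementation, the same holds for the prefer-min sequence. For short jumps, such as $c=O(n)$, the algorithms of~\cite{AARSSW,AmrRub20} remain faster, and we have not tried to optimize constants or memory.

The evaluation of $T$ also speeds up the ranking of Lyndon words. By~\cite{KRR16}, the rank of a Lyndon word of length $n$ with complement $a$ is $\frac1n\sum_{d\mid n}\mu(n/d)\bigl(k^d-T(a[1..d])\bigr)$, where $\mu$ is the M\"obius function and $T$ is taken at order $d$. Since $\sum_{d\mid n}d=O(n\log\log n)$, Lemma~\ref{lem:graeffe} computes this in $O(\M(B)\log n\log\log n)$ time.

The exact complexity of a jump is left open. For fixed $k$, Theorems~\ref{th:main} and~\ref{th:lower} place it between the cost of multiplying $\Theta(n)$-bit integers and $O(\M(n\log n)\log^6n)$. Three of the six logarithmic factors come from the rate $\gamma$ in Lemma~\ref{lem:gap}.

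\end{document}
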